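# The exceptional exponents of the $L_p$ chord Minkowski problem for negative $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $q>0$ we solve the $L_p$ chord Minkowski problem for all positive continuous densities and all $p<0$, apart from at most $n-1$ explicit values of $p$. For $0<q\le n+1$ we also settle these values: existence fails at each of them, except when $(p,q)=(1-2n,n)$.

## 1. Introduction

Let $n\ge2$, $q>0$ and $S=S^{n-1}$. The chord integral of a convex body $K\subset\mathbb R^n$ is $I_q(K)=\int|K\cap\ell|^q\,d\ell$, the integral being over affine lines. Its first variation is the chord measure $F_q(K,\cdot)$ of Lutwak, Xi, Yang and Zhang [LXYZ]. Given $p<0$ and $f\ge0$, a *solution* is a convex body $K\ni0$ whose support function satisfies
$$h_K^{1-p}\,dF_q(K,\cdot)=f\,du.\tag{1}$$

### Previous results

- Li [Li] solved (1) for $-n<p<0$ and $1\le q<n+1$, when $f$ is bounded between positive constants. That paper also treats discrete measures in general position. Hu, Huang, Lu and Wang [HHLW] obtained smooth even solutions in part of this range.
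- Chen, Li and Li [CLL] treated the super-critical range $p<-(n+q-1)$, for $3<q<n+1$. I quote this range from memory and claim no novelty within it.
- For $q=1$ and $q=n+1$, equation (1) reduces to the $L_p$ Minkowski problem. Chou and Wang [CW] proved existence for $-n<p<0$ and found an obstruction at $p=-n$. Densities in $L^{n/(n+p)}$ are treated in [BBCY]. Guang, Li and Wang [GLW] proved existence for $p<-n$.

For $1<q<n+1$, I know of no earlier result on solvability for general densities in the interval $-(n+q-1)\le p\le-n$. The same is true for all $p<0$ when $q<1$ or $q>n+1$.

### New results

Throughout, put
$$r=-p,\qquad \gamma=q-1,\qquad d=n+q-1,\qquad \beta=r-n.$$
For $1\le k\le n-1$ define
$$r_k=\begin{cases}\dfrac{(n-k)(n+q-1)}{n+q-1-2k},&k<q-1,\\[2mm] n+q-1,&k\ge q-1.\end{cases}$$
Let $r_{\min}$ and $r_{\max}$ be the least and greatest of these numbers. If $1<q<n+1$, then $r_{\min}>n$.

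**Theorem 1.** Let $q>0$ and $p<0$. Equation (1) has a solution in each of the following cases.

- **(a)** $r\notin\{r_1,\dots,r_{n-1}\}$, and $f$ is positive and continuous.
- **(b)** $r<r_{\min}$, and $0\le f\in L^\sigma(S)$ is nonzero, with $\sigma>r_{\min}/(r_{\min}-r)$.
- **(c)** $r>r_{\max}$ or $(r,q)=(2n-1,n)$, and $f$ is measurable and bounded between positive constants.

If $r\ge n-2$ and $\inf f>0$, the solution contains the origin in its interior.

**Theorem 2.** Let $0<q\le n+1$, $r\in\{r_1,\dots,r_{n-1}\}$ and $(r,q)\ne(2n-1,n)$. Then there is an even, positive, continuous $f$ for which (1) has no solution.

**Corollary.** Let $0<q\le n+1$ and $p<0$. Then (1) is solvable for every positive continuous $f$ if and only if $-p\notin\{r_1,\dots,r_{n-1}\}$ or $(p,q)=(1-2n,n)$.

For example, when $n=3$ and $q=5/2$, the range $-3<p<0$ of [Li] becomes all $p<0$ except $-18/5$ and $-9/2$. Both exclusions are necessary.

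For $q>n+1$ the $n-1$ values $p=-r_k$ remain undecided. For $2-n<p<0$ we allow $0\in\partial K$, as in [CW, BBCY]; we do not reprove the assertion of [Li] that the origin is interior there.

### Method and credit

We use the max–min functional of [CW, Li]. For $r_{\min}<r<r_{\max}$ it is unbounded above and below, and we find a critical point by a linking argument. The use of the topology of a space of ellipsoids comes from [GLW]; see [Sh] for a homological method in the discrete $L_p$ Minkowski problem. Our local deformations follow the idea of [CDM]. The exponents $\alpha_k$ below occur in [LXYZ], and related ellipsoid estimates appear in [Ch]. Theorem 2 starts from an analogue of the obstruction in [CW].

## 2. Chord integrals of thin bodies

For $h\in C(S)$ let $[h]=\{y:y\cdot u\le h(u)\text{ for all }u\in S\}$. This set depends continuously on $h$ as long as it has interior points. We use two published facts, valid for all $q>0$.

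- If $[h]$ has interior points and $g\in C(S)$, then by [LXYZ, Theorem 5.5]
$$\frac{d}{dt}\Big|_{t=0}I_q([h+tg])=\int g\,dF_q([h],\cdot).\tag{2}$$
- $F_q(K,\cdot)$ is weakly continuous in $K$ [XYZZ, Theorem 2.2].

The functional $I_q$ is monotone, translation invariant and homogeneous of degree $d$. Hence $F_q$ is homogeneous of degree $d-1$, $\int u\,dF_q=0$, and $\int h_K\,dF_q=d\cdot I_q(K)$.

If $\varphi$ is homogeneous of degree $-n$ and $T\in GL(n)$, then
$$\int_S\varphi(Tu)\,du=|\det T|^{-1}\int_S\varphi(u)\,du.\tag{3}$$

Let $\mathbb B$ be the unit ball. Write the John ellipsoid of $K$ as $c+A\mathbb B$ with $A$ positive definite, so that
$$c+A\mathbb B\subset K\subset c+nA\mathbb B.$$
The matrix $A$ depends continuously on $K$. Up to translation, the bodies $\tilde K=A^{-1}K$ lie in a fixed compact family.

Let $a_1\le\dots\le a_n$ be the eigenvalues of $A$, and call $t_k=\log(a_{k+1}/a_k)$ the *$k$-th gap*. When $t_k>0$, let $P_k$ be the orthogonal projection onto the span of the first $k$ eigenvectors. For $s>-t_k$, replacing $K$ by $e^{-sP_k}K$ adds $s$ to $t_k$. It changes no other gap and none of the projections.

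Following [GZ], put
$$G_K(y)=q\int_K\big(\max\{t:\xi+ty\in K\}\big)^{\gamma}\,d\xi,\qquad y\neq0.$$
This is homogeneous of degree $-\gamma$ in $y$, and $I_q(K)=c_n\int_SG_K$. It satisfies $G_{TK}(Ty)=|\det T|\,G_K(y)$.

For unit $y$ we have $G_K(y)=\int_{y^\perp}|K\cap(\xi+\mathbb Ry)|^q\,d\xi$, which is monotone in $K$. Monotonicity and the transformation rule show that $G$ is jointly continuous. Consequently
$$G_K(u)\asymp\det A\,|A^{-1}u|^{-\gamma},\qquad I_q(K)\asymp\det A\cdot Y_\gamma,\qquad Y_\sigma:=\int_S|A^{-1}v|^{-\sigma}dv.\tag{4}$$

By (3), $I_q(TK)=c_n(\det T)^2\int_SG_K(u)|Tu|^{\gamma-n}du$. So for every matrix $Q$,
$$D_Q:=\frac d{dt}\Big|_{t=0}\log I_q(e^{tQ}K)=2\operatorname{tr}Q-(n-\gamma)\operatorname{tr}(Q\mathcal M),\qquad \mathcal M:=\frac{\int_S u\otimes u\,G_K\,du}{\int_S G_K\,du}.\tag{5}$$

**Lemma 1.** As $t_k\to\infty$, uniformly in $K$, the trace $\operatorname{tr}(P_k\mathcal M)$ tends to $0$ if $k\le\gamma$ and to $(k-\gamma)/(n-\gamma)$ if $k>\gamma$. Hence
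$$D_{P_k}\to\alpha_k:=k+\min(k,\gamma).$$

*Proof.* Write $u=\cos\theta\,u'+\sin\theta\,u''$, where $u'$ and $u''$ are unit vectors in the range and kernel of $P_k$. Then
$$du=\cos^{k-1}\theta\,\sin^{n-k-1}\theta\,d\theta\,du'\,du''.\tag{6}$$
Fix $u',u''$. As a function of $\theta$, $G_K(u)$ is a constant multiple of
$$G_{\tilde K}(\cos\theta\,e'+\eta\sin\theta\,e''),$$
where $e',e''$ are orthonormal and $\eta=|A^{-1}u''|/|A^{-1}u'|\le e^{-t_k}$. This expression is comparable to $(\cos\theta+\eta)^{-\gamma}$. Away from $\theta=\pi/2$ it equals $(1+o(1))G_{\tilde K}(e')\cos^{-\gamma}\theta$, uniformly.

If $k\le\gamma$, the conditional law of $\theta$ therefore concentrates at $\pi/2$. If $k>\gamma$, dominated convergence shows that it tends to the law proportional to $\cos^{k-\gamma-1}\theta\sin^{n-k-1}\theta\,d\theta$. Under that law, $\cos^2\theta$ has mean $(k-\gamma)/(n-\gamma)$. Now average over $u',u''$. ∎

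## 3. The support functional

Let $0\le f\in L^1(S)$ be nonzero. Define
$$\Phi(K)=\int fh_K^{-r}\,du\quad(0\in K),\qquad \Psi(K)=\min_{\xi\in K}\Phi(K-\xi).$$
Call $K$ *centred* if $\xi=0$ is a minimizer.

**Lemma 2.** The minimizer is unique, and both it and $\Psi$ depend continuously on $K$.

Let $K$ be centred and $h=h_K$. There is a finite measure $\nu_K=fh^{-r-1}du+\nu'$, with $\nu'\ge0$ supported on $\{h=0\}$, such that $\int u\,d\nu_K=0$. Moreover,
$$\Psi(L)\ge\Psi(K)-r\int(h_L-h)\,d\nu_K\quad\text{for every convex body }L,\tag{7}$$
and
$$h\le2n|Au|,\qquad \int fh^{-r-1}|Au|\,du\le\Psi(K)\le\int f|Au|^{-r}du.\tag{8}$$

*Proof.* The function $\xi\mapsto\Phi(K-\xi)$ is lower semicontinuous, finite on $\operatorname{int}K$, and strictly convex where finite. So it has a unique minimizer, and its infimum over $\operatorname{int}K$ is $\Psi(K)$.

Suppose $K_i\to K$ and the minimizers converge to $\xi$. Fatou's lemma gives $\Phi(K-\xi)\le\liminf\Psi(K_i)$. Testing with interior points of $K$ gives $\limsup\Psi(K_i)\le\Psi(K)$. This proves both continuity statements.

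Now let $K$ be centred and $y\in\operatorname{int}K$. The quotients
$$f\,\frac{(h-t\,y\cdot u)^{-r}-h^{-r}}{t},\qquad 0<t\le1,$$
are integrable and have nonnegative integrals. As $t\downarrow0$ they decrease to $rfh^{-r-1}y\cdot u$. So this limit is integrable and has nonnegative integral.

Interior points span $\mathbb R^n$, so $fh^{-r-1}\in L^1$. The vector $b=\int ufh^{-r-1}du$ satisfies $h(-b)=0$. Let $\nu'$ be the point mass $|b|$ at $-b/|b|$, or zero if $b=0$.

For $\xi\in L$, convexity of $t^{-r}$ gives
$$\Phi(L-\xi)\ge\Psi(K)-r\int(h_{L-\xi}-h)fh^{-r-1}du.$$
Since $h_{L-\xi}-h\ge0$ on $\{h=0\}$ and $\int u\,d\nu_K=0$, this implies (7).

Finally, (8) follows from $h(u)\le h(u)+h(-u)\le2n|Au|$, from $|Au|\le h_{K-c}(u)$, and from $\int h_{K-c}\,d\nu_K=\int h\,d\nu_K=\Psi(K)$. ∎

**Lemma 3.** Let $f$ be positive and continuous, and put $\beta_k=\max(k+\beta,0)$. For every $\varepsilon>0$ there is $T>0$ such that, whenever $t_k(K)\ge T$ and $s\ge0$,
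$$\big|\log\Psi(e^{-sP_k}K)-\log\Psi(K)-\beta_ks\big|\le\varepsilon s.$$

*Proof.* Let $K$ be centred. Write $h=h_K$, $\Psi=\Psi(K)$, $P=P_k$ and $X=Py\cdot\nabla$. Extend functions on $S$ other than $h$ homogeneously of degree $0$. Put
$$L(\varphi)=r\int\varphi\,h^{-r-1}Xh\,du.$$

Since $h$ is Lipschitz and $h^{-r-1}\in L^1(S)$, we have $h^{-r}\in W^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$. (Approximate $h$ by $h+\eta|y|$.) Thus $s\mapsto\Phi(e^{-sP}K)$ has derivative $L(f)$ at $0$. For smooth $\varphi$, differentiating (3) for the function $\varphi|y|^\beta h^{-r}$ gives
$$L(\varphi)=\int\big(X\varphi+(k+\beta|Pu|^2)\varphi\big)h^{-r}du.\tag{9}$$
Also $|Xh(u)|\le\max h(\pm Pu)\le2n|APu|$. So for bounded $\varphi$, (8) gives
$$|L(\varphi)|\le2nr\,\Psi\,\sup_S\frac{|\varphi|\,|APu|}{f\,|Au|}.\tag{10}$$

Let $\mu$ be the probability measure proportional to $|Au|^{-r}du$. Hölder's inequality and (8) give, for Borel sets $E\subset S$,
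$$\int_Efh^{-r}\le\Big(\int fh^{-r-1}|Au|\Big)^{\frac r{r+1}}\Big(\int_Ef|Au|^{-r}\Big)^{\frac1{r+1}}\le C\,\Psi\,\mu(E)^{\frac1{r+1}}.\tag{11}$$
In the coordinates (6), the conditional density of $\theta$ under $\mu$ is proportional to
$$(\eta^2\cos^2\theta+\sin^2\theta)^{-r/2}\cos^{k-1}\theta\,\sin^{n-k-1}\theta,\qquad\eta=\frac{|Au'|}{|Au''|}\le e^{-t_k}.$$

We claim that $L(f)/\Psi\to\beta_k$ uniformly as $t_k\to\infty$. Fix $\varepsilon'>0$ and a smooth $\varphi$ with $|\varphi-f|\le\varepsilon'f$.

*Suppose $r\ge n-k$.* Then $\mu$ concentrates at $\theta=0$, where $X\varphi=0$ and $|Pu|=1$. By (9) and (11), $L(\varphi)=\beta_k\int\varphi h^{-r}+o(\Psi)$. By (10), $L(f-\varphi)=O(\varepsilon'\Psi)$.

*Suppose $r<n-k$.* Then the conditional densities converge in $L^1$. Therefore
$$\tau:=\log\frac{|APu|}{|A(I-P)u|}=\log(\eta\cot\theta)\to-\infty$$
in $\mu$-probability. Note that $X\tau=1$. Let $\chi\in[0,1]$ be a fixed smooth function of $\tau$, equal to $0$ for $\tau\le\log\varepsilon'-1$ and to $1$ for $\tau\ge\log\varepsilon'$. By (9) and (11), $L(\chi\varphi)=o(\Psi)$. By (10), $L(f-\chi\varphi)=O(\varepsilon'\Psi)$.

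Since $\varepsilon'$ is arbitrary, the claim follows.

Apply the claim to the centred translate of $e^{-s_0P}K$, for each $s_0\ge0$. For large $T$, the continuous function $s\mapsto\log\Psi(e^{-sP}K)$ is touched from above at $s_0$ by a function whose derivative there is within $\varepsilon$ of $\beta_k$. So its right upper Dini derivative is at most $\beta_k+\varepsilon$, and its left lower Dini derivative is at least $\beta_k-\varepsilon$. The lemma follows. ∎

## 4. Proof of Theorem 1

Let $\mathcal X$ be the space of convex bodies modulo translations and dilations. We identify it with the set of centred bodies having $I_q=1$, with the Hausdorff metric. The sets $\{\max_kt_k\le T\}$ are compact in $\mathcal X$. Define the continuous function
$$J=\frac1d\log I_q+\frac1r\log\Psi$$
on $\mathcal X$, and put $c_k=\beta_k/r-\alpha_k/d$. We have $0<\alpha_k<d$ and $r_k=(n-k)d/(d-\alpha_k)$. Hence **$c_k$ has the sign of $r-r_k$**.

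For positive continuous $f$, Lemmas 1 and 3 give
$$|J(e^{-sP_k}K)-J(K)-c_ks|\le\varepsilon s\qquad(t_k(K)\ge T(\varepsilon),\ s\ge0).\tag{12}$$
Reducing the large gaps to $T(\varepsilon)$ one at a time, we obtain
$$\Big|J-\sum_kc_kt_k\Big|\le\varepsilon\sum_kt_k+C_\varepsilon.\tag{13}$$
By comparison with $f=1$, (13) also holds for every $f$ bounded between positive constants.

A *deformation* will mean a homotopy $H_s:\mathcal X\to\mathcal X$, $0\le s\le1$, with $H_0=\mathrm{id}$ and $J\circ H_s\ge J$.

**Lemma 4.** Suppose (1) has no solution. Then for every compact $\mathcal C\subset\mathcal X$ there is a deformation with $\min_{\mathcal C}(J\circ H_1-J)>0$.

*Proof.* Fix $K_0\in\mathcal X$ and let $h=h_{K_0}$. Note that $f=0$ almost everywhere on $\{h=0\}$. If $F_q(K_0,\cdot)/d$ and $\nu_{K_0}/\Psi(K_0)$ agreed on $\{h>0\}$, a dilate of $K_0$ would therefore solve (1). So there is a continuous $g$, compactly supported in $\{h>0\}$, with
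$$\frac1d\int g\,dF_q(K_0,\cdot)>\frac1{\Psi(K_0)}\int g\,d\nu_{K_0}.$$

For $K$ near $K_0$, the quantity $\int g\,d\nu_K=\int gfh_K^{-r-1}du$ is continuous in $K$. Let $(K,t)\to(K_0,0^+)$. By (2) and weak continuity,
$$I_q([h_K+tg])=1+t\int g\,dF_q(K_0,\cdot)+o(t).$$
By (7) and $h_{[h_K+tg]}\le h_K+tg$,
$$\Psi([h_K+tg])\ge\Psi(K)-rt\int g\,d\nu_{K_0}+o(t).$$
Thus $J([h_K+tg])>J(K)$ for $K$ in a neighbourhood $U$ of $K_0$ and $0<t\le t_0$.

Choose a continuous $\eta:\mathcal X\to[0,t_0]$ supported in $U$ with $\eta(K_0)>0$. Then $K\mapsto[h_K+s\eta(K)g]$ is a deformation. It fixes $\{\eta=0\}$, and at $s=1$ it strictly increases $J$ elsewhere. Cover $\mathcal C$ by finitely many of the sets $\{\eta>0\}$ and compose the corresponding deformations. ∎

### Part (b)

Let $\sigma'$ be the conjugate exponent of $\sigma$, so that $r\sigma'<r_{\min}$. By Hölder's inequality, $J$ is at most a constant plus the corresponding functional with density $1$ and exponent $r\sigma'$. By (13), the latter tends to $-\infty$ as $\max t_k\to\infty$. So $J$ attains its maximum, and Lemma 4 shows that a solution exists.

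### Parts (a) and (c)

Suppose there is no solution. Let $\mathcal I=\{k:r_k\le r\}$. By (b) we may assume $\mathcal I\neq\emptyset$. In case (c), $\mathcal I=\{1,\dots,n-1\}$. We first establish three properties.

1. There is $M$ such that $J<M$ on $\{t_k=0\text{ for all }k\in\mathcal I\}$.
2. On $\{t_k=0\text{ for all }k\notin\mathcal I\}$, we have $J\to+\infty$ as $\max t_k\to\infty$.
3. There is a deformation $R_s$ with $\inf_{\{J\le M\}}(J\circ R_1-J)>0$.

*Properties 1 and 2.* These follow from (13) unless $(r,q)=(2n-1,n)$. In that case property 1 holds by compactness. Also $r=d$, and (8) and (3) give $\Psi\asymp(\det A)^{-1}a_1^{1-n}$. Integrating over a box inscribed in $A\mathbb B$ gives
$$Y_{n-1}=(n-1)\int_{A\mathbb B}|y|^{-1}dy\gtrsim a_1\cdots a_{n-1}(1+t_{n-1}).$$
By (4),
$$\exp(d\cdot J)\gtrsim\frac{a_1\cdots a_{n-1}}{a_1^{n-1}}(1+t_{n-1}),$$
which proves property 2.

*Property 3.* In case (c), the set $\{J\le M\}$ is compact by property 2, so Lemma 4 applies.

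In case (a), take $\varepsilon=\frac12\min|c_k|>0$ and $T=T(\varepsilon)$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,T+1]$ and to $1$ on $[T+2,\infty)$. Define the homotopy
$$E_s(K)=\exp\Big(-s\sum_k\operatorname{sgn}(c_k)\chi(t_k)P_k\Big)K.$$
Applying the commuting factors one at a time and using (12), we get
$$J(E_sK)\ge J(K)+\varepsilon s\sum_k\chi(t_k).$$
So $E_1$ gains at least $\varepsilon$ outside the compact set $\mathcal C=\{\max t_k\le T+2\}$. Take $H_s$ from Lemma 4 for the compact set $E_1(\mathcal C)$. Then $R_s=H_s\circ E_s$ has property 3.

*The linking argument.* Let $\Sigma$ be the set of symmetric matrices with eigenvalues $0=z_1\le\dots\le z_n=1$ such that $z_k=z_{k+1}$ for all $k\notin\mathcal I$. By property 1,
$$\Pi(K)=\frac{\sum_{k\in\mathcal I}t_k(I-P_k)}{\sum_{k\in\mathcal I}t_k}$$
defines a continuous map $\{J\ge M\}\to\Sigma$. Terms with $t_k=0$ are read as zero. By property 2 there is $\rho>0$ such that $J(e^{\rho Z}\mathbb B)\ge M$ for all $Z\in\Sigma$. Clearly $\Pi(e^{\rho Z}\mathbb B)=Z$.

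By property 3, some iterate $R_1^m$ maps the compact set $\{e^{tZ}\mathbb B:0\le t\le\rho,\ Z\in\Sigma\}$ into $\{J\ge M\}$. Consider the homotopy
$$Z\mapsto\Pi\big(R_s^m(e^{\rho Z}\mathbb B)\big),\qquad s\text{ from }0\text{ to }1,$$
followed by
$$Z\mapsto\Pi\big(R_1^m(e^{tZ}\mathbb B)\big),\qquad t\text{ from }\rho\text{ to }0.$$
Together they contract $\Sigma$ to a point.

But $\Sigma$ is not contractible. It is a compact semialgebraic set, stratified by the nonempty sets $\mathcal I'=\{k:z_k<z_{k+1}\}\subset\mathcal I$. Each stratum is the product of the real flag manifold of type $\mathcal I'$ and an open simplex of dimension $|\mathcal I'|-1$. The stratum $\mathcal I'=\mathcal I$ is open in $\Sigma$ and is a manifold of dimension $\ell\ge1$. Every other stratum has dimension at most $\ell-2$, because both factors lose dimension.

In a triangulation compatible with the strata, every $(\ell-1)$-simplex is therefore a face of exactly two $\ell$-simplices. The sum of all $\ell$-simplices is then a nonzero class in $H_\ell(\Sigma;\mathbb Z_2)$. This contradiction proves (a) and (c).

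Finally, any solution satisfies $\int fh^{-r-1}du\le F_q(K,S)<\infty$. If $\inf f>0$ and $r+1\ge n-1$, the Lipschitz function $h$ therefore cannot vanish. ∎

## 5. Proof of Theorem 2

Under the hypotheses of Theorem 2 we have $r>n-1$, that is, $\beta>-1$.

### 5.1 An identity for solutions

**Lemma 5.** Let $r>n-1$, let $f$ be positive and continuous, and suppose $w(y)=|y|^\beta f(y/|y|)$ lies in $W^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$. Then every solution $K$ is centred and has $h=h_K>0$.

Let $\mathbb E$ denote expectation for the probability measure $fh^{-r}du/\Psi(K)$. For every matrix $Q$,
$$\frac1d\,D_Q=\frac1r\Big(\operatorname{tr}Q+\mathbb E[Qu\cdot\nabla\log w]\Big).\tag{14}$$

*Proof.* By (1), the set $\{h=0\}$ is Lebesgue null and $\int fh^{-r}=\int h\,dF_q=d\cdot I_q<\infty$. Since $r>n-1$, it follows that $h>0$. Thus $dF_q=fh^{-r-1}du$. As $\int u\,dF_q=0$, convexity shows that $K$ is centred. So $\Psi=d\cdot I_q$.

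The body $(I+tQ^T)K$ has support function $h+tg_t$, where $g_t(u)=(h(u+tQu)-h(u))/t$. By convexity, $g_{-\tau}\le g_t\le g_\tau$ for $0<t<\tau$. Monotonicity of $I_q$, formula (2) and $D_{Q^T}=D_Q$ give
$$\int g_{-\tau}\,dF_q\le I_qD_Q\le\int g_\tau\,dF_q.$$
Letting $\tau\to0$ yields $I_qD_Q=\int fh^{-r-1}Qu\cdot\nabla h\,du$. Differentiating (3) for the function $wh^{-r}$ shows that $r$ times this integral equals $\Psi\,(\operatorname{tr}Q+\mathbb E[Qu\cdot\nabla\log w])$. ∎

Fix a unit vector $e$, and write $y=y_1e+y'$ with $y'\perp e$.

If $q\in\{1,n+1\}$, then $r=n$ and $D_Q/d=\operatorname{tr}Q/n$. Take $f=\exp(u_1^2)$ and $Q=e\otimes e$. Then (14) reads $\mathbb E[2u_1^2(1-u_1^2)]=0$, which is impossible. This is the obstruction of [CW].

In the remaining cases $\beta\neq0$. We list them, together with a parameter $\delta$ used in the construction below.

| Case | Exponents | $\delta$ |
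|---|---|---|
| A1 | $r=d$, $\ 0<\lvert\gamma\rvert<1$ | $\epsilon^{\kappa/2}$ |
| A2 | $r=d$, $\ 1\le\gamma<n-1$ | $0$ |
| B1 | $r=r_k$, $\ 1=k<\gamma<n$ | $\epsilon^{\kappa/2}$ |
| B2 | $r=r_k$, $\ 2\le k<\gamma<n$ | $0$ |

In cases A, $\beta=\gamma$. We let $j\le n-1$ be the least positive integer greater than $\gamma$. In cases B, $\beta>0$.

Fix a small $\kappa\in(0,\frac12)$ with $2\kappa<1+\beta$. In cases A we also require $(\gamma+\kappa)/(1-2\kappa)\in(-1,j)$. In cases B we also require $\kappa\le\gamma-k$.

### 5.2 The density

For small $\epsilon>0$ set $By=y_1e+\epsilon y'$ and
$$x=\frac{|y_1|}{|By|},\qquad z=\frac{\epsilon|y'|}{|By|},\qquad\phi=x^\kappa+\delta x^\kappa z^\kappa.$$
Since $x^2+z^2=1$, all three are functions of $\tau=\log(x/z)$. Note that
$$-\delta z^\kappa\le1-\phi\le1-x^\kappa\le z^2.$$
Define
$$N(y)=|By|\exp\int_{-\infty}^{\tau(y)}(\phi-x^2)\,d\tau,\qquad f=N^\beta|_S.$$
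The integrand is $O(\exp(-\kappa|\tau|))$. So $f$ is even, positive and continuous, and $N\asymp|By|$ uniformly in $\epsilon$. Moreover
$$\nabla\log N=\phi\,\frac e{y_1}+(1-\phi)\frac{y'}{|y'|^2}.\tag{15}$$
Its singularities $|y_1|^{\kappa-1}$ and $|y'|^{\kappa-1}$ are locally integrable, so Lemma 5 applies.

**Suppose that solutions $K$ exist along a sequence $\epsilon\to0$.** We derive a contradiction. All implicit constants below are independent of $\epsilon$.

Define $\mathcal N(a,b)=\mathbb E[(u\cdot a)(\nabla\log N\cdot b)]$, and identify bilinear forms with matrices. Then $\operatorname{tr}\mathcal N=1$. By (5) and (14),
$$\frac1d\big(2I-(n-\gamma)\mathcal M\big)=\frac1r\big(I+\beta\mathcal N\big).\tag{16}$$
In particular $\mathcal N$ is symmetric. Put $\omega=\operatorname{sgn}(y_1)y'/|y'|$. For unit $b\perp e$, (15) gives
$$\begin{aligned}\mathcal N(e,e)&=\mathbb E\phi,&\mathcal N(b,b)&=\mathbb E[(1-\phi)(\omega\cdot b)^2],\\ \mathcal N(e,b)&=\epsilon\,\mathbb E\Big[(1-\phi)\frac xz\,\omega\cdot b\Big],\quad&\mathcal N(b,e)&=\frac1\epsilon\,\mathbb E\Big[\phi\,\frac zx\,\omega\cdot b\Big].\end{aligned}\tag{17}$$

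These quantities are dilation invariant, so we rescale $K$ to have $a_1=1$. Put
$$\lambda=|A^{-1}e|,\quad\lambda'=\|(I-e\otimes e)A^{-1}\|,\quad s=\|BA^{-1}\|,\quad\bar x=\frac\lambda s,\quad\bar z=\frac{\epsilon\lambda'}s.$$
Then $\lambda,\lambda'\le1\le\lambda+\lambda'$ and $\max(\lambda,\epsilon)\le s\le\lambda+\epsilon$.

For $v\in S$ let $m(v)=|BA^{-1}v|/s$. At $y=A^{-1}v$ we have $x=\bar x\,m_1/m$ and $z=\bar z\,m_2/m$, where $m_1=|y_1|/\lambda$ and $m_2=|y'|/\lambda'$. Each of $m,m_1,m_2$ lies between $|v\cdot v_0|$ and $1$, for some unit vector $v_0$ depending on the function.

**Lemma 6.** For $g\ge0$ homogeneous of degree $0$,
$$\mathbb Eg\asymp\int_Sg(A^{-1}v)\,m(v)^\beta\,dv.$$

*Proof.* Let $\tilde h=h_{\tilde K}$. By (3), $\mathbb Eg$ is the mean of $g(A^{-1}v)$ for a weight comparable to $m^\beta\tilde h^{-r}$. Since $\beta>-1$, we have $\int m^\beta\asymp1$. So it suffices to prove $\tilde h\asymp1$.

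By (8), $\tilde h$ is at most $2n$ and is $2n$-Lipschitz, and $\int m^\beta\tilde h^{-r}\lesssim\int m^\beta\asymp1$. Suppose $\min\tilde h=\rho<1$. Then $\tilde h\lesssim\rho$ on a cap of radius $\rho$. The integral of $m^\beta$ over that cap is $\gtrsim\rho^{n-1+\max(\beta,0)}$. Hence $\rho^{\max(\beta,0)-\beta-1}\lesssim1$. The exponent is negative, so $\rho\gtrsim1$. ∎

On a set of $v$ of measure $\gtrsim1$, all of $m,m_1,m_2$ are $\gtrsim1$. Also $\beta-2\kappa>-1$. Lemma 6 therefore gives
$$\mathbb Ex^\kappa\gtrsim\bar x^\kappa,\qquad\mathbb E(xz)^\kappa\gtrsim(\bar x\bar z)^\kappa,\qquad\mathbb Ez^{2\kappa}\lesssim\bar z^{2\kappa}.\tag{18}$$
If $\beta>0$, it also gives $\mathbb Ez^{\kappa-1}\lesssim\bar z^{\kappa-1}$.

We record one consequence:
$$\text{if }\delta=\epsilon^{\kappa/2}\text{ and }\mathcal N(e,e)\le1,\text{ then }s\lesssim\sqrt\epsilon.\tag{19}$$
Indeed, in that case $\delta\,\mathbb E(xz)^\kappa\le\mathbb E(1-x^\kappa)\le\mathbb Ez^{2\kappa}$. By (18), $\sqrt\epsilon\,\bar x\lesssim\bar z$, so $\lambda\lesssim\sqrt\epsilon$.

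### 5.3 Cases A1 and A2

For $-1<\sigma<n$,
$$I_{1+\sigma}(K)=c_{n,\sigma}\int_{\mathbb R^n}|\widehat{1_K}(\xi)|^2|\xi|^{-\sigma}d\xi.$$
For $\sigma=0$ this is Plancherel's theorem. Otherwise, integration along lines shows that $I_{1+\sigma}$ is a constant multiple of the integral of $|\xi-\xi'|^{\sigma-n}$, taken over $K\times K$ if $\sigma>0$ and over $K\times K^c$ if $\sigma<0$. The formula is then the standard Fourier expression for the Riesz energy or the fractional Sobolev seminorm.

Put $\mathcal F=|\widehat{1_{\tilde K}}|^2$. By (4), $\int\mathcal F(\eta)|A^{-1}\eta|^{-\sigma}d\eta\asymp Y_\sigma$.

The Fourier formula gives $I_q(TK)=c|\det T|\int|\widehat{1_K}|^2|T^{-T}\xi|^{-\gamma}d\xi$. Differentiate this and compare with (14), using $r=d$ and $\beta=\gamma\neq0$. For every vector $b$ we obtain
$$\mathcal N(b,b)=\frac{\int\mathcal F(\eta)\,(b\cdot A^{-1}\eta)^2|A^{-1}\eta|^{-\gamma-2}d\eta}{\int\mathcal F(\eta)\,|A^{-1}\eta|^{-\gamma}d\eta}.\tag{20}$$
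In particular $\mathcal N(e,e)\le1$.

**Claim: $a_j\lesssim1$ and $s\to0$.** In case A1 we have $j=1$, and the claim follows from (19).

In case A2 we have $2\le j\le n-1$ and $j-1\le\gamma<j$. Use eigen-coordinates of $A$. Choose a unit vector $b\perp e$ in the span of the last two axes, and let
$$\Omega=\{\eta:|\eta_i|\le\min(1,a_i/a_j)\text{ for all }i\}.$$
On $\Omega$ we have $|A^{-1}\eta|\lesssim1/a_j$. Also $\mathcal F\gtrsim1$ on a fixed ball about $0$. Integrating over a small fixed multiple of $\Omega$ shows that the numerator of (20) is $\gtrsim|A^{-1}b|^2a_j^{\gamma+2}|\Omega|$.

The denominator is comparable to $\int_{[-1,1]^n}|A^{-1}\eta|^{-\gamma}d\eta$. The part of this cube where $|A^{-1}\eta|\le t/a_j$ has volume at most $\min(t^j,t^{j-1})|\Omega|$. Summing over dyadic $t\lesssim a_j$ bounds the denominator by $Ca_j^\gamma|\Omega|(1+\log a_j)$. Hence
$$\mathcal N(b,b)\gtrsim\frac{|A^{-1}b|^2a_j^2}{1+\log a_j}.$$

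For an upper bound, use (17), the inequality $1-\phi\le z^2$, Lemma 6 and $\beta\ge1$:
$$\mathcal N(b,b)\lesssim(\epsilon/s)^2|A^{-1}b|^2\int_Sm^{-1}dv.$$
Let $\Gamma=sa_j/\epsilon\ge a_j$. The second largest singular value of $BA^{-1}$ is at least $\epsilon/a_j$. So $m^2\ge|v_1v_2|/\Gamma$ in suitable orthonormal coordinates, and $\int m^{-1}\lesssim\Gamma^{1/2}$.

Combining the two bounds gives $\Gamma^{3/2}\lesssim1+\log\Gamma$. Thus $\Gamma\lesssim1$, which proves the claim.

**Conclusion.** By the claim, $Y_\sigma\asymp1$ for each fixed $\sigma<j$. Take $\sigma=(\gamma+\kappa)/(1-2\kappa)$. In (20) with $b=e$, use
$$\frac{(e\cdot A^{-1}\eta)^2}{|A^{-1}\eta|^2}\le\Big(\frac{\lambda|\eta|}{|A^{-1}\eta|}\Big)^\kappa$$
and Hölder's inequality. This gives
$$\mathcal N(e,e)\lesssim\lambda^\kappa\Big(\int\mathcal F|\eta|^{1/2}d\eta\Big)^{2\kappa}\frac{Y_\sigma^{1-2\kappa}}{Y_\gamma}\lesssim\lambda^\kappa,$$
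because $\int\mathcal F|\eta|^{1/2}d\eta=cI_{1/2}(\tilde K)\lesssim1$. But (17) and (18) give $\mathcal N(e,e)\gtrsim(\lambda/s)^\kappa$. This contradicts $s\to0$.

### 5.4 Cases B1 and B2

Substituting $r=(n-k)d/(d-2k)$ into (16) gives
$$(n-k)\mathcal M+k\mathcal N=I.\tag{21}$$
Since $\mathcal M\ge0$, we have $\mathcal N\le I/k$. In case B1, (19) then gives $s\lesssim\sqrt\epsilon$.

**Step 1: $a_{k+1}\asymp a_n$.** We first check that $\mathcal N\ge-o(1)I$. By (17), $\mathcal N(e,e)\ge0$, and $\mathcal N(b,b)\ge-\delta$ for unit $b\perp e$. In case B2, $|\mathcal N(e,b)|\le\epsilon$. In case B1, $\lambda'\asymp1$ and $\bar z\gtrsim\sqrt\epsilon$, so
$$|\mathcal N(e,b)|\le\epsilon\,\mathbb Ez^{\kappa-1}\lesssim\sqrt\epsilon.$$

Therefore (21) gives $(n-k)\mathcal M\le(1+o(1))I$. If a gap $t_\ell$ with $\ell>k$ tended to infinity along a subsequence, Lemma 1 would give
$$\operatorname{tr}((I-P_\ell)\mathcal M)\to\min\Big(1,\frac{n-\ell}{n-\gamma}\Big)>\frac{n-\ell}{n-k},$$
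a contradiction.

**Step 2: estimates for $\mathcal M$.** By (4) and (3), the form $\mathcal M$ is comparable to the trace-one multiple of $\int_SAv\otimes Av\,|Av|^{\gamma-n-2}dv$. Replace the spherical integral by a Gaussian one, and write
$$|Av|^{\gamma-n-2}=c\int_0^\infty\tau^{(n-\gamma)/2}\exp(-\tau|Av|^2/2)\,d\tau.$$
This shows that $\mathcal M\asymp\vartheta(A^2)$ as quadratic forms, where
$$\vartheta(t)=c_A\int_0^\infty\frac t{1+\tau t}W(\tau)\,d\tau,\qquad W(\tau)=\tau^{(n-\gamma)/2}\prod_i(1+\tau a_i^2)^{-1/2},$$
and $c_A$ is chosen so that $\operatorname{tr}\vartheta(A^2)=1$.

The function $\vartheta$ is increasing and concave with $\vartheta(0)=0$, and $t\mapsto\vartheta(1/t)$ is convex. Jensen's inequality gives
$$\mathcal M(b,b)\lesssim\vartheta(|Ab|^2)\quad(|b|\le1),\qquad\mathcal M(e,e)\gtrsim\vartheta(\lambda^{-2}).\tag{22}$$
We also have
$$\vartheta(\rho^2t)\lesssim\rho^\kappa\vartheta(t)\qquad(0<\rho\le1,\ 0<t\le a_n^2).\tag{23}$$

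To prove (23), rescale temporarily so that $a_n=1$. By Step 1,
$$W(\tau)\asymp\tau^{(n-\gamma)/2}(1+\tau)^{-(n-k)/2}W_1(\tau),$$
where $W_1\le1$ is decreasing and $W_1\asymp1$ on $[0,1]$. Now
$$\vartheta(\rho^2t)=c_A\int_0^\infty\frac t{1+\tau t}W(\tau/\rho^2)\,d\tau.$$
For $\tau\ge1$ we have $W(\tau/\rho^2)\lesssim\rho^{\gamma-k}W(\tau)$. Since $W(\tau)\lesssim\tau^{-\kappa/2}$ everywhere, the range $\tau\le1$ contributes $\lesssim c_At\rho^\kappa$. Finally $\vartheta(t)\gtrsim c_At$ for $t\le1$. This proves (23).

**Step 3: case B1.** Let $v_*$ be a unit vector with $Av_*=v_*$. Then $|v_*\cdot e|\le\lambda\le s\to0$. Let $b$ be the normalized projection of $v_*$ onto $e^\perp$. Since $\lambda a_n\ge1$, we have $|Ab|\lesssim1+\lambda a_n\lesssim\lambda a_n$. By (22) and (23), $\mathcal M(b,b)\lesssim\lambda^\kappa$.

On the other hand, (21), (17) and (18) give
$$(n-1)\mathcal M(b,b)=1-\mathcal N(b,b)\ge\mathbb Ex^\kappa\gtrsim(\lambda/s)^\kappa.$$
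This contradicts $s\to0$.

**Step 4: case B2.** We first show that the two largest singular values of $BA^{-1}$ are comparable. If not, a subsequence of $BA^{-1}/s$ tends to a matrix of rank one. By Lemma 6, $By/|By|$ then converges in probability, up to sign, to a unit vector $x_*e+z_*b$. Here $x_*,z_*\ge0$ and $b\perp e$ is a unit vector. Also $\bar x\to x_*$. We apply (17) in three cases.

- If $x_*=1$, then $\mathcal N(e,e)\to1$. This contradicts $\mathcal N\le I/2$.
- If $x_*=0$, then $\mathcal N(b,b)\to1$, with the same contradiction.
- If $0<x_*<1$, then $\phi z/x\lesssim m_1^{\kappa-1}$ is uniformly integrable. So $\epsilon\mathcal N(b,e)\to x_*^{\kappa-1}z_*>0$. This contradicts $|\mathcal N(b,e)|=|\mathcal N(e,b)|\le\epsilon$.

Thus $m\gtrsim(v_1^2+v_2^2)^{1/2}$ in suitable coordinates. Since $\beta>0$,
$$\int_Sm^{\beta-2}dv\lesssim1.\tag{24}$$

Put $\psi=(1-\phi)/|y'|^2$, so that $0\le\psi\le\epsilon^2/|By|^2$. By (15) and the symmetry of $\mathcal N$,
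$$\mathcal N=\mathcal N_0+\zeta\,e\otimes e,\qquad\mathcal N_0=\mathbb E[\psi\,y\otimes y]\ge0,$$
where
$$\zeta=\mathbb E[\phi-\psi y_1^2]\ge(1-\epsilon^2)\,\mathbb Ex^\kappa\gtrsim\bar x^\kappa.$$

The eigenvalues $\nu_i$ of $k\mathcal N$ lie in $[0,1]$, and their sum is the integer $k$. The $1$-periodic extension of $\nu(1-\nu)$ from $[0,1]$ is even and subadditive, being a concave increasing function of $\operatorname{dist}(\nu,\mathbb Z)$ that vanishes at $0$. Hence
$$\nu_i(1-\nu_i)\le\sum_{l\ne i}\nu_l(1-\nu_l)\quad\text{for every }i.$$
By (21), $\mathcal M$ and $\mathcal N$ commute, and this inequality says that $\|\mathcal{MN}\|\le\frac12\operatorname{tr}(\mathcal{MN})$. Since $\zeta\,e\otimes e\le\mathcal N$,
$$\zeta\mathcal M(e,e)\le\|\mathcal M^{1/2}\mathcal N\mathcal M^{1/2}\|\le\tfrac12\operatorname{tr}(\mathcal{MN}_0)+\tfrac12\zeta\mathcal M(e,e).$$
Therefore
$$\zeta\mathcal M(e,e)\le\operatorname{tr}(\mathcal{MN}_0)\le\mathbb E\,\mathcal M(b_y,b_y),\qquad b_y=\frac{\epsilon y}{|By|}.$$

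Here $|b_y|\le1$, and $|Ab_y|=\epsilon/(sm)$ at $y=A^{-1}v$. Apply, in order, (22) with Lemma 6, concavity of $\vartheta$ with (24), and (23) with $\rho=\epsilon\bar x$ and $t=\lambda^{-2}$:
$$\bar x^\kappa\,\vartheta(\lambda^{-2})\lesssim\int_S\vartheta\Big(\frac{\epsilon^2}{s^2m^2}\Big)m^\beta\,dv\lesssim\vartheta\Big(\frac{\epsilon^2}{s^2}\Big)\lesssim(\epsilon\bar x)^\kappa\,\vartheta(\lambda^{-2}).$$
Thus $1\lesssim\epsilon^\kappa$, a contradiction.

In all four cases, (1) has no solution for $f=N^\beta|_S$ once $\epsilon$ is small enough. This proves Theorem 2. ∎
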